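# Global Existence for the Compressible Navier–Stokes–Poisson Equations with Bounded Data That Need Not Decay at Infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the constant state of the compressible Navier–Stokes–Poisson system is stable under bounded, non-decaying perturbations in every dimension $N\ge2$. The electric field and the velocity are small in a Hölder norm, and only the solenoidal part of the momentum has to be small in $BMO^{-1}$. The density converges uniformly to equilibrium at the optimal rate $t^{-1/2}$. The corresponding estimate is false for an uncharged fluid.

## 1. Introduction

This paper concerns the Cauchy problem for the compressible Navier–Stokes–Poisson (NSP) system

$$
\left\{\begin{aligned}
&\rho_t+\operatorname{div}(\rho u)=0,\\
&(\rho u)_t+\operatorname{div}(\rho u\otimes u)+\nabla P(\rho)=\rho\nabla\phi+\mu\Delta u+(\mu+\lambda)\nabla\operatorname{div}u,\\
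&\Delta\phi=\rho-\bar\rho,\\
&(\nabla\phi,u)(0)=(\nabla\phi_0,u_0),
\end{aligned}\right.\tag{1.1}
$$

on $[0,\infty)\times\mathbb R^N$, $N\ge2$. The unknowns are the density $\rho$, the velocity $u$ and the electrostatic potential $\phi$ of an electron fluid, which moves through fixed ions of constant density $\bar\rho>0$. We assume that $\mu>0$, that $\nu:=2\mu+\lambda>0$, and that $P$ is smooth on $(0,\infty)$ with $P'(\bar\rho)>0$.

Solutions near $(\bar\rho,0)$ have been studied extensively. Li, Matsumura and Zhang [14] constructed global classical solutions in $\mathbb R^3$ and found that the field slows the $L^2$ decay of the momentum. Y. Wang [20] obtained decay rates when $\nabla\phi_0\in L^2$, and Rousset and Sun [16] proved stability uniformly in the viscosity.

Hao and Li [9] brought in the hybrid Besov spaces of Danchin [5]. For $N\ge3$ they proved global existence when the low frequencies of $(\nabla\phi_0,u_0)$ are small in $\dot B^{N/2-3/2}_{2,1}$. Chikami and Danchin [4] treated all $N\ge2$ with the space $\dot B^{N/2-1}_{2,1}$; see [2, 18] for decay estimates in critical spaces. This last condition has the scaling of the incompressible Navier–Stokes equations. We know of no result that allows general perturbations beyond that scaling.

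In these Besov space results the field is a burden, because the density needs more low-frequency control than it does without a field. We show that the field in fact makes the fluid much more stable. At low frequencies, plasma oscillations may be a full derivative larger than the Navier–Stokes scaling permits. They only have to be small in $L^\infty$.

The heuristic reason is the following. A plasma wave of amplitude $A$ and length $L\gg1$ is damped at the rate $L^{-2}$. Its quadratic interactions act at the rate $A/L$, but they are not resonant. The resonant ones are cubic and act at the rate $A^2/L^2$.

The main difficulty is the solenoidal flow driven by the waves, whose forcing is too large by two derivatives. We gain the first because the averaged Reynolds and Maxwell stresses cancel, and the second by a parity argument. What remains is exactly critical. We control it by Carleson measure estimates, in a scale of three spaces adapted to products and to nonlocal operators of order one.

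Several ingredients come from earlier work. Normal forms are due to Shatah [17]. They were applied to the Euler–Poisson system by Guo [8], and to non-neutral data by Germain, Masmoudi and Pausader [6]. The cancellation of the averaged stresses is familiar from the quasineutral limit [7]. The Carleson norms are those of Koch and Tataru [13]; for bounded functions with Carleson gradient see [12, 19]. At high frequencies we use Haspot's effective velocity [10].

Non-decaying solutions need a condition at infinity, since $\rho=\bar\rho$, $u=c(t)$, $\nabla\phi=c'(t)$ solves the equations for every function $c$. The total current

$$V:=\partial_t\nabla\phi+\rho u$$

is divergence free, and for decaying solutions it is the solenoidal part of the momentum. With the low-frequency cut-offs $S_j$ of Section 2, we require

$$S_jV\to0\quad\text{in }\mathscr D'((0,\infty)\times\mathbb R^N)\quad\text{as }j\to-\infty.\tag{1.2}$$

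This says that no current is imposed from infinity. We write $\mathcal C^s=B^s_{\infty,\infty}$ for the Hölder spaces.

**Theorem 1.1.** *Let $N\ge2$ and $0<\alpha<1$. There are $\varepsilon_0,M>0$ with the following property. Let $\nabla\phi_0,u_0\in\mathcal C^{2+\alpha}$ and $\rho_0=\bar\rho+\Delta\phi_0$. Suppose that $\rho_0u_0=w_0+V_0$ with $\operatorname{curl}w_0=0$ and $\operatorname{div}V_0=0$, and that*

$$\varepsilon:=\|(\nabla\phi_0,u_0)\|_{\mathcal C^{2+\alpha}}+\|V_0\|_{BMO^{-1}}\le\varepsilon_0 .$$

*Then (1.1)–(1.2) has a unique global solution with*

$$(\nabla\phi,u)\in L^\infty_{loc}([0,\infty);\mathcal C^{2+\alpha})\cap C([0,\infty);L^\infty).$$

*For all $t\ge0$ it satisfies*

$$\|(\nabla\phi,u)(t)\|_{\mathcal C^{2+\alpha}}+\|V(t)\|_{BMO^{-1}}\le M\varepsilon,\tag{1.3}$$

$$(1+t)^{\frac12}\|(\rho-\bar\rho,\nabla u,V)(t)\|_{L^\infty}+(1+t)\|(\nabla\rho,\nabla^2u)(t)\|_{L^\infty}\le M\varepsilon.\tag{1.4}$$

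For a plasma initially at rest, every small field $\nabla\phi_0\in\mathcal C^{2+\alpha}$ is allowed. It may be almost periodic, or periodic with any period, or have different limits in different directions. To compare thresholds, take $u_0=0$ and $\nabla\phi_0=A\,e(x/L)$, with a fixed Schwartz gradient field $e$ and $L\gg1$. Then [9] needs $A\lesssim L^{-3/2}$, [4] needs $A\lesssim L^{-1}$, and Theorem 1.1 needs $A\lesssim1$.

Even for decaying data, the theorem removes the usual hypothesis on the field.

**Corollary 1.2.** *Let $1\le p<N$. Theorem 1.1 applies if $\rho_0-\bar\rho$ is small in $L^p\cap\mathcal C^{1+\alpha}$ and $u_0$ is small in $L^N\cap\mathcal C^{2+\alpha}$. In particular, let $N\ge3$ and $s>N/2+2$. Then every small $(\rho_0-\bar\rho,u_0)\in H^s$ gives a global solution, with no neutrality, $L^1$ or negative Sobolev assumption.*

The next result shows in what sense the estimates are sharp, and that they depend on the field.

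**Theorem 1.3.** *Let $N\ge2$ and $\bar\rho=1$.*

*(i) For some arbitrarily small data in Theorem 1.1, $\limsup_{t\to\infty}\sqrt t\,\|\rho(t)-1\|_{L^\infty}>0$.*

*(ii) Let $2<q\le\infty$ and $K\ge1$. There is a smooth periodic solution of (1.1)–(1.2) on $[0,1]$ with $u_0=0$ and*

$$\|\nabla\phi_0\|_{\dot B^0_{\infty,q}}+\|\nabla^2\phi_0\|_{\mathcal C^{1+\alpha}}\le K^{-1},\qquad\|V(\pi/4)\|_{BMO^{-1}}\ge K .$$

*(iii) Consider the compressible Navier–Stokes system without field, with $\rho_0=1$ and $u_0=\nabla g$, $g\in\mathscr S$. There are no $\varepsilon_0,M>0$ such that $\|u_0\|_{\mathcal C^{2+\alpha}}\le\varepsilon_0$ implies $\|u(t)\|_{L^\infty}\le M\|u_0\|_{\mathcal C^{2+\alpha}}$ throughout the lifespan of the smooth solution.*

Our subject is the low frequencies. We assume more local smoothness than [4, 9], so their rough data are not covered. We also leave open whether $L^\infty$ can be replaced by $BMO$.

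Section 2 introduces the function spaces. In Section 3 we rewrite the system and state the linear estimates, which are proved in Section 4. Theorem 1.1 and its corollary are proved in Section 5, and Theorem 1.3 in Section 6.

## 2. Littlewood–Paley decomposition and Carleson spaces

Fix a radial $\psi\in C_c^\infty$ that equals $1$ for $|\xi|\le3/4$ and vanishes for $|\xi|\ge4/3$. Put $S_j=\psi(2^{-j}D)$ and $\Delta_j=S_{j+1}-S_j$. An unlabelled norm $\|\cdot\|$ is that of $L^\infty(\mathbb R^N)$.

Let $[f]_s=\sup_{j\in\mathbb Z}2^{js}\|\Delta_jf\|$. For bounded functions and non-integer $s>0$, this is equivalent to the Hölder seminorm, and [1, Ch. 2]

$$[fg]_s\lesssim\|f\|[g]_s+[f]_s\|g\|.\tag{2.1}$$

We recall from [13] that

$$\|f\|_{BMO^{-1}}^2=\sup_{x_0,\,R>0}R^{-N}\int_0^{R^2}\!\!\int_{B(x_0,R)}|e^{t\Delta}f|^2\,dx\,dt .$$

This space consists of the divergences of $BMO$ fields and contains $L^N$. Its elements satisfy $\|S_jf\|\lesssim2^j\|f\|_{BMO^{-1}}$.

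Throughout, we set

$$\sigma=2+\alpha,\qquad \ell=\ell(t)=(1+t)^{1/2},\qquad f^\flat=S_Jf,\qquad f^\sharp=f-f^\flat,$$

where the integer $J\ge0$ is fixed in Proposition 3.2. We work on a finite interval $[0,T]$. Constants may depend on $J$, but never on $T$. A function is *band-limited* if its spatial spectrum lies in a ball whose radius depends only on $J$.

For $R\ge1$ let $Q=Q(x_0,R)=(0,\min(R^2,T))\times B(x_0,R)$. A *test function for $Q$* is a bounded $\varphi$ that vanishes outside $Q$ and has $\nabla\varphi\in L^2_{t,x}$.

**Definition 2.1.** For $k=0,1,2$ put

$$|f|_k=\sup_{0\le t\le T}\Big(\ell^k\|f\|+\ell^\sigma\sup_{j\le J}2^{j(\sigma-k)}\|(1-S_j)f\|\Big).$$

Put also

$$\|f\|_{\mathcal K}=\sup_QR^{-N/2}\|f\|_{L^2(Q)},\qquad
\|f\|_*=\sup_{Q,\varphi}\frac{R^{-N}\left|\iint f\varphi\right|}{\|\varphi\|_{L^\infty}+R^{-N/2}\|\nabla\varphi\|_{L^2}},$$

where $\varphi$ runs over the test functions for $Q$. The spaces $X_0,X_1,X_2$ have the norms

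$$\|f\|_{X_0}=|f|_0+\|\nabla f\|_{X_1},\qquad\|f\|_{X_1}=|f|_1+\|f\|_{\mathcal K},\qquad\|f\|_{X_2}=|f|_2+\|f\|_* .$$

We write $f=O_k(\beta)$ for $\|f\|_{X_k}\lesssim\beta$.

An element of $X_k$ behaves like $k$ derivatives of a bounded solution of the heat equation. The norms are translation invariant, so convolution with an integrable kernel is bounded on each $X_k$. By definition,

$$\|\Delta_jf\|\lesssim\ell^{-\sigma}2^{-(\sigma-k)\min(j,J)}|f|_k,\qquad\|f^\sharp\|\lesssim\ell^{-\sigma}|f|_k .\tag{2.2}$$

By an *operator of order one* we mean $\mathsf T=\tau(D)\chi(D)$, where $\chi\in C_c^\infty$ and $\tau$ is smooth on $\mathbb R^N\setminus\{0\}$ and homogeneous of degree one. A dyadic decomposition shows that its kernel is $O((1+|x|)^{-N-1})$ and that $\|S_j\mathsf Tf\|\lesssim2^j\|f\|$. On band-limited functions, each $\partial_i$ acts as such an operator.

**Lemma 2.2.**

*(i) If $\|f(t)\|\le\ell^{-\sigma}$, then $f=O_2(1)$. Moreover, $\|f\|_{X_1}\lesssim\|f\|_{X_2}$ for every $f$.*

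*(ii) If $k+l\le2$, then $\|fg\|_{X_{k+l}}\lesssim\|f\|_{X_k}\|g\|_{X_l}$.*

*(iii) If $\mathsf T$ has order one and $k\in\{0,1\}$, then $|\mathsf Tf|_{k+1}\lesssim|f|_k$ and $\|\mathsf Tf\|_{X_{k+1}}\lesssim\|f\|_{X_k}$.*

*(iv) If $f$ is band-limited, then $\|\nabla^2f\|_{X_2}\lesssim\|f\|_{X_0}\lesssim\|f\|_{X_1}$.*

**Proof.** (i) Both $\ell^{-\sigma}$ and $\ell^{-4}$ are integrable on $(0,\infty)$, and $|f|_k\lesssim|f|_{k+1}$.

(ii) Normalize the two norms on the right to one. Then $\|fg\|\le\ell^{-k-l}$. This also controls the second term of $|fg|_{k+l}$ when $2^j\ell\le1$. When $2^j\ell\ge1$, we use $(1-S_j)(S_{j-2}f\,S_{j-2}g)=0$ to get

$$\|(1-S_j)(fg)\|\lesssim\ell^{-\sigma}\big(2^{-j(\sigma-k)}\ell^{-l}+2^{-j(\sigma-l)}\ell^{-k}\big)\lesssim\ell^{-\sigma}2^{-j(\sigma-k-l)} .$$

Hence $|fg|_{k+l}\lesssim1$.

For $(k,l)=(0,1)$ the $\mathcal K$ bound is immediate. The case $(0,0)$ then follows from Leibniz' rule. For $(1,1)$, the Cauchy–Schwarz inequality gives $\|fg\|_*\le\|f\|_{\mathcal K}\|g\|_{\mathcal K}$. For $(0,2)$, note that $f\varphi$ is again a test function, with

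$$R^{-N/2}\|\nabla(f\varphi)\|_{L^2}\le|f|_0\,R^{-N/2}\|\nabla\varphi\|_{L^2}+\|\nabla f\|_{\mathcal K}\|\varphi\|_{L^\infty}.$$

(iii) Since $\sigma-k-1>0$, summing (2.2) over the blocks of index at least $j$ gives

$$\|(1-S_j)\mathsf Tf\|\lesssim\ell^{-\sigma}2^{-j(\sigma-k-1)}|f|_k .$$

Also $\|S_j\mathsf Tf\|\lesssim2^j\ell^{-k}|f|_k$. The choice $2^j\approx\ell^{-1}$ completes the bound on $|\mathsf Tf|_{k+1}$.

Let $k=0$. Take a cut-off $\eta$ that equals $1$ on $B(x_0,2R)$, is supported in $B(x_0,3R)$, and satisfies $|\nabla\eta|\lesssim R^{-1}$. By Plancherel's theorem,

$$\|\mathsf T(\eta f)\|_{L^2(Q)}\lesssim\|\nabla(\eta f)\|_{L^2(Q(x_0,3R))}\lesssim R^{N/2}\|f\|_{X_0}.$$

On $Q$, the kernel bound gives $|\mathsf T((1-\eta)f)|\lesssim R^{-1}|f|_0$. Thus $\|\mathsf Tf\|_{\mathcal K}\lesssim\|f\|_{X_0}$.

Let $k=1$. We have $\iint\mathsf Tf\,\varphi=\iint f\,\mathsf T'\varphi$, where $\mathsf T'$ is the transpose. The region $|x-x_0|<2R$ contributes at most $CR^{N/2}\|f\|_{\mathcal K}\|\nabla\varphi\|_{L^2}$. For the complement we use

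$$\int_{|x-x_0|>2R}|\mathsf T'\varphi|\,dx\lesssim R^{N-1}\|\varphi\|_{L^\infty},\qquad\int_0^{\min(R^2,T)}\|f\|\,dt\lesssim R|f|_1 .$$

Thus $\|\mathsf Tf\|_*\lesssim\|f\|_{X_1}$.

(iv) This follows from (i) and (iii). $\square$

The dual norm $\|\cdot\|_*$ replaces the $L^1$ Carleson norm of [13]. It is weak enough that $X_2$ contains the products $f\,\mathsf Tg$ with $f\in X_0$ and $g\in X_1$, which the normal forms produce.

## 3. Reformulation of the system

Replacing $(t,\rho,u,\phi)$ by $(\sqrt{\bar\rho}\,t,\rho/\bar\rho,u/\sqrt{\bar\rho},\phi/\bar\rho)$, we may assume $\bar\rho=1$. Set

$$a=\rho-1,\qquad E=\nabla\phi,\qquad m=\rho u,\qquad w=-E_t,\qquad\kappa=P'(1).$$

Then $a=\operatorname{div}E$ and $m=w+V$.

Let $\mathcal D(u)=\mu\nabla u+(\mu+\lambda)(\operatorname{div}u)I$ and $\mathcal Lu=\operatorname{div}\mathcal D(u)$. Since $E$ is curl free, $aE=\operatorname{div}(E\otimes E-\frac12|E|^2I)$. The momentum equation therefore reads $m_t=E+\operatorname{div}\Sigma$, where

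$$\Sigma=E\otimes E-\tfrac12|E|^2I-(1+a)\,u\otimes u-(P(1+a)-P(1))I+\mathcal D(u).\tag{3.1}$$

Let $\mathbb Q=\nabla\Delta^{-1}\operatorname{div}$ and $\mathbb P=I-\mathbb Q$. The operators $\mathbb P\operatorname{div}$ and $\mathbb Q\operatorname{div}$ are well defined on bounded tensors, because their low-frequency parts have integrable kernels.

For a solution in the class of Theorem 1.1, the field $V-V_0-\int_0^t\mathbb P\operatorname{div}\Sigma$ is both curl free and divergence free. After testing in time it is bounded, hence constant in $x$. By (1.2) it vanishes. We obtain

$$E_t=-w,\qquad w_t=E+\mathbb Q\operatorname{div}\Sigma,\qquad V_t=\mathbb P\operatorname{div}\Sigma,\tag{3.2}$$

with $(w,V)(0)=(w_0,V_0)$. Here $\|V_0\|+\|w_0\|\lesssim\varepsilon$, since $V_0^\sharp=\mathbb P(\rho_0u_0)^\sharp$ and $\|V_0^\flat\|\lesssim\varepsilon$.

At high frequencies we also use

$$
\left\{\begin{aligned}
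&a_t+u\cdot\nabla a+\operatorname{div}u=-a\operatorname{div}u,\\
&u_t-\mathcal Lu=E-b(a)\nabla a-u\cdot\nabla u-\frac a{1+a}\mathcal Lu,
\end{aligned}\right.\qquad b(a)=\frac{P'(1+a)}{1+a}.\tag{3.3}
$$

The linear part of (3.2) consists of a heat equation for $V$ and a system for $(E,w)$ with symbol

$$A(\xi)=\begin{pmatrix}0&-1\\1+\kappa|\xi|^2&-\nu|\xi|^2\end{pmatrix}.$$

We write $A=A(D)$ and $A_0=A(0)$. The eigenvalues of $A_0$ are $\pm i$.

**Proposition 3.1.** *Let $y$ and $\Theta$ be bounded and band-limited.*

*(i) If $y_t=Ay+\mathsf TF$ with $\mathsf T$ of order one, then $\|y\|_{X_0}\lesssim\|y(0)\|+\|F\|_{X_1}$.*

*(ii) If $\Theta_t-\mu\Delta\Theta=G$, then $\|\Theta\|_{X_0}\lesssim\|\Theta(0)\|+\|G\|_{X_2}$.*

*(iii) We have $\|e^{\mu t\Delta}V_0^\flat\|_{X_1}\lesssim\|V_0\|_{BMO^{-1}}$.*

**Proposition 3.2.** *There is $J\ge0$ with the following property. Let $E,u\in L^\infty(0,T;\mathcal C^\sigma)$, with $\operatorname{curl}E=0$ and $a=\operatorname{div}E$. Suppose that for $j\ge J$ the blocks $(E_j,a_j,u_j)=\Delta_j(E,a,u)$ satisfy*

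$$
\left\{\begin{aligned}
&\partial_tE_j+\mathbb Qu_j=f_j,\\
&\partial_ta_j+u\cdot\nabla a_j+\operatorname{div}u_j=g_j,\\
&\partial_tu_j-\mathcal Lu_j+\kappa\nabla a_j-E_j=h_j .
\end{aligned}\right.
$$

*Then $\mathcal H:=\sup_{t\le T,\,j\ge J}\ell^\sigma2^{j\sigma}\|(E_j,u_j)\|$ satisfies*

$$\mathcal H\lesssim\mathcal I:=\|(E,u)(0)\|_{\mathcal C^\sigma}+\sup_{t\le T,\,j\ge J}\ell^\sigma2^{j\alpha}\big(\|f_j\|+2^j\|g_j\|+\|h_j\|\big).$$

## 4. Estimates for the linear models

### 4.1. Low frequencies: the plasma waves

We prove Proposition 3.1(i), with its right side normalized to one.

For small $\xi$, the matrix $A(\xi)$ has two well separated eigenvalues with real part $-\nu|\xi|^2/2$. For every $\xi\ne0$ its trace is negative and its determinant positive. Hence $|e^{tA(\xi)}|\lesssim e^{-c|\xi|^2t}$ on any fixed ball. We differentiate in $\xi$ by Duhamel's formula, using $|\nabla_\xi A|\lesssim|\xi|$, $|\nabla_\xi^2A|\lesssim1$ and $\nabla_\xi^3A=0$. On the ball this gives

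$$|\partial_\xi^\beta e^{tA(\xi)}|\lesssim\ell^{|\beta|}e^{-c|\xi|^2\ell^2}.$$

Let $\chi\in C_c^\infty$. For every $n$, the kernels of $e^{tA}\chi(D)$ and $e^{tA}\chi(D)\Delta_j$ are therefore bounded by constant multiples of

$$\ell^{-N}(1+|x|/\ell)^{-n}\qquad\text{and}\qquad e^{-c4^j\ell^2}\,2^{jN}(1+2^j|x|)^{-n}.$$

Each further operator of order one multiplies the second bound by $2^j$. Summation in $j$ shows that:

- the kernels of $\nabla e^{tA}\chi(D)$ and $e^{tA}\mathsf T$ are $O((\ell+|x|)^{-N-1})$;
- the kernel of $\nabla e^{tA}\mathsf T$ is $O((\ell+|x|)^{-N-2})$.

Duhamel's formula now yields

$$\|y(t)\|\lesssim1+\int_0^t\ell(t-s)^{-1}\ell(s)^{-1}\,ds\lesssim1 .$$

Starting instead from time $t/2$, and using $|\mathsf TF|_2\lesssim1$, we obtain

$$\|\Delta_jy(t)\|\lesssim e^{-c4^j\ell^2}+4^{-j}\,2^{-j(\sigma-2)}\ell^{-\sigma}\lesssim(2^j\ell)^{-\sigma}.\tag{4.1}$$

Thus $|y|_0\lesssim1$, and $|\nabla y|_1\lesssim1$ by Lemma 2.2(iii).

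It remains to bound $\nabla y$ in $L^2(Q(x_0,R))$. Choose $\chi=1$ near the spectrum of $y(0)$. Split $y(0)$ and $F$ into their restrictions to $B(x_0,2R)$ and to its complement.

Uniformly in $\xi$, the function $|\xi|e^{-c|\xi|^2t}$ is bounded in $L^2_t$, and $|\xi|^2e^{-c|\xi|^2t}$ is bounded in $L^1_t$. By Plancherel's theorem, the near parts contribute at most

$$C\|y(0)\|_{L^2(B(x_0,2R))}+C\|F\|_{L^2(Q(x_0,2R))}\lesssim R^{N/2}.$$

By the kernel bounds, the far parts contribute at most

$$CR^{-1}+CR^{-2}\int_0^{R^2}\ell^{-1}ds\lesssim R^{-1}$$

pointwise on $Q$. Hence $\|\nabla y\|_{\mathcal K}\lesssim1$.

### 4.2. Low frequencies: the solenoidal flow

We prove Proposition 3.1(ii), again with the right side equal to one. We may assume that $\Theta$ is real and scalar.

The bound $\|\Theta(t)\|\lesssim1$ is clear for $t\le1$. Let $t\ge1$. In Duhamel's formula, the times $s\in(t/2,t)$ contribute $O(t\ell^{-2})=O(1)$.

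For $s<t/2$, put $R=\sqrt t$. Take a partition of unity $(\eta_n)$ subordinate to a lattice of balls $B(x_n,R)$, with $|\nabla\eta_n|\lesssim R^{-1}$. If $K_t$ is the kernel of $e^{\mu t\Delta}$, then

$$\varphi_n(s,x')=\mathbf 1_{s<t/2}\,K_{t-s}(x-x')\,\eta_n(x')$$

is a test function for $Q(x_n,R)$, and

$$\|\varphi_n\|_{L^\infty}+R^{-N/2}\|\nabla\varphi_n\|_{L^2}\lesssim R^{-N}e^{-c|x-x_n|^2/R^2}.$$

So $\sum_n|\iint G\varphi_n|\lesssim\|G\|_*$, and $\|\Theta(t)\|\lesssim1$ follows. The argument for (4.1) then gives $|\Theta|_0+|\nabla\Theta|_1\lesssim1$.

Now let $R\ge1$ be arbitrary. Let $\eta$ equal $1$ on $B(x_0,R)$ and be supported in $B(x_0,2R)$, with $|\nabla\eta|\lesssim R^{-1}$. Multiply the equation by $\eta^2\Theta$ and integrate up to time $\min(R^2,T)$. The multiplier is a test function for $Q(x_0,2R)$. With $Y^2=R^{-N}\iint\eta^2|\nabla\Theta|^2$, we find

$$Y^2\lesssim1+Y+\|G\|_*(1+Y).$$

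Hence $Y\lesssim1$, which proves (ii).

In (iii), the $\mathcal K$ bound follows from the definition of $BMO^{-1}$. The bound on $|\cdot|_1$ follows by summing

$$\|\Delta_je^{\mu t\Delta}V_0^\flat\|\lesssim2^je^{-c4^j\ell^2}\|V_0\|_{BMO^{-1}} .$$

This completes the proof of Proposition 3.1. $\square$

### 4.3. High frequencies

We prove Proposition 3.2. In this subsection the constants are independent of $J$.

Put $z_j=u_j-\frac\kappa\nu E_j$. Since $\mathcal LE=\nu\nabla a$, we have

$$\partial_tz_j-\mathcal Lz_j=E_j+\tfrac\kappa\nu(\mathbb Qu_j-f_j)+h_j,$$

$$\partial_ta_j+u\cdot\nabla a_j+\tfrac\kappa\nu a_j=g_j-\operatorname{div}z_j .$$

Let $\mathcal H_z=\sup\ell^\sigma2^{j\sigma}\|z_j\|$ and $\mathcal H_a=\sup\ell^\sigma2^{j(\sigma-1)}\|a_j\|$. Then $\mathcal H\approx\mathcal H_z+\mathcal H_a<\infty$.

On the $j$-th annulus, $e^{t\mathcal L}$ has norm $O(e^{-c4^jt})$ on $L^\infty$. Moreover, for $\beta\ge\beta_0>0$,

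$$\int_0^te^{-\beta(t-s)}\ell(s)^{-\sigma}ds\le C(\beta_0)\,\beta^{-1}\ell(t)^{-\sigma}.$$

We apply Duhamel's formula to $z_j$ and integrate the equation for $a_j$ along the flow of $u$. This gives

$$\mathcal H_z\le C(\mathcal I+4^{-J}\mathcal H),\qquad\mathcal H_a\le C(\mathcal I+\mathcal H_z).$$

Fixing $J$ large enough, we conclude that $\mathcal H\lesssim\mathcal I$. $\square$

## 5. Global existence and uniqueness

### 5.1. Construction of local solutions

**Lemma 5.1.** *There are $\delta_0,\tau>0$ with the following property. Let $E_0$ be curl free and $a_0=\operatorname{div}E_0$. Let $(1+a_0)u_0=w_0+V_0$, with $\operatorname{curl}w_0=0$, $\operatorname{div}V_0=0$ and $\lim_{j\to-\infty}\|S_jV_0\|=0$. If*

$$\delta:=\|(E_0,u_0)\|_{\mathcal C^\sigma}+\|w_0\|\le\delta_0,$$

*then (1.1)–(1.2) has a solution on $[0,\tau]$ with $(E,u)\in L^\infty(\mathcal C^\sigma)\cap C(W^{2,\infty})$.*

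**Proof.** We use two classical estimates on a time interval of length $\tau\le1$ [1, Ch. 2–3]. The first is

$$\|v\|_{L^\infty\mathcal C^{s+2}}\lesssim\|v(0)\|_{\mathcal C^{s+2}}+\|v_t-\mathcal Lv\|_{L^\infty\mathcal C^s+L^1\mathcal C^{s+2}},\qquad s\in\mathbb R .$$

The second holds for $u$ bounded in $\mathcal C^\sigma$:

$$\|f\|_{L^\infty\mathcal C^s}\lesssim\|f(0)\|_{\mathcal C^s}+\|f_t+\operatorname{div}(fu)\|_{L^1\mathcal C^s},\qquad s\in\{\alpha,1+\alpha\}.$$

Consider the pairs $(u,B)$ with $\sup_t(\|u\|_{\mathcal C^\sigma}+\|B\|)\le K\delta$, where $B$ is curl free with spectrum in $\{|\xi|\le4/3\}$. Given such a pair, solve the first equation of (3.3) for $a$. Put

$$E=B+(1-S_0)\nabla\Delta^{-1}a,$$

and define $\Sigma$ by (3.1). Let $\tilde u$ have initial value $u_0$, with $\tilde u_t-\mathcal L\tilde u$ equal to the right side of the second equation of (3.3). Let $\tilde B$ solve

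$$\tilde B_{tt}+\tilde B=-S_0\mathbb Q\operatorname{div}\Sigma,\qquad(\tilde B,\tilde B_t)(0)=(S_0E_0,-S_0w_0).$$

For $K\tau\le1$ and $K^2\delta$ small, the two estimates give $\|a\|_{\mathcal C^{1+\alpha}}\lesssim\delta$ and

$$\|\tilde u\|_{\mathcal C^\sigma}+\|\tilde B\|\le C\delta(1+K\tau+K^2\delta).$$

Here the source $B$ is placed in $L^1\mathcal C^\sigma$. With $K=3C$, the map $(u,B)\mapsto(\tilde u,\tilde B)$ preserves our set.

This set is complete for the distance $\mathrm d$ of $L^\infty(\mathcal C^{1+\alpha}\times L^\infty)$. For two pairs at distance $\mathrm d$, the transport estimate gives $\|a_1-a_2\|_{\mathcal C^\alpha}\lesssim\tau\,\mathrm d$. Also $\|\Sigma^{(1)}-\Sigma^{(2)}\|\lesssim\mathrm d$. We apply the parabolic estimate with $s=\alpha-1$ and the product law $\mathcal C^{1+\alpha}\cdot\mathcal C^{\alpha-1}\subset\mathcal C^{\alpha-1}$. The distance between the images is then at most

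$$C(\tau+K\delta)\,\mathrm d.\tag{5.1}$$

For small $\tau$ and $\delta_0$ there is a fixed point.

It remains to check the Poisson equation and (1.2). Let $\zeta=\operatorname{div}E-a=\operatorname{div}B-S_0a$. By (3.3), $m_t=E+\operatorname{div}\Sigma-\zeta E$. Together with $a_{tt}=-\operatorname{div}m_t$, this gives

$$\zeta_{tt}=-\zeta+S_0\zeta-S_0\operatorname{div}(\zeta E),\qquad\zeta(0)=\zeta_t(0)=0 .$$

This is a linear differential equation in $L^\infty$, so $\zeta=0$.

Consequently $E_{tt}+E=-\mathbb Q\operatorname{div}\Sigma$ and $E_t(0)=-w_0$. Thus $V=V_0+\int_0^t\mathbb P\operatorname{div}\Sigma$, and $\|S_jV\|\to0$ as $j\to-\infty$. Finally, $E_t$ and $u_t$ are bounded, so interpolation gives continuity in $W^{2,\infty}$. $\square$

### 5.2. Uniform bounds

For a solution on $[0,T]$ with the data of Theorem 1.1, define

$$\mathcal M=\mathcal M(T)=\|(E^\flat,w^\flat)\|_{X_0}+\|V^\flat\|_{X_1}+\sup_{t\le T}\ell^\sigma\|(E^\sharp,u^\sharp)\|_{W^{2,\infty}} .$$

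**Proposition 5.2.** *There is $\delta_1>0$ such that $\mathcal M\le\delta_1$ implies $\mathcal M+\mathcal H\lesssim\varepsilon+\mathcal M^2$.*

**Proof.** Lemma 2.2 is used throughout.

*Step 1. Sizes of the unknowns.* By the definition of $\mathcal M$, we have $E=O_0(\mathcal M)$ and $a=O_1(\mathcal M)$. Since $u^\flat=w^\flat+V^\flat-(au)^\flat$,

$$\|u\|_{X_0}\lesssim\mathcal M+\|au\|_{X_1}\lesssim\mathcal M+\mathcal M\|u\|_{X_0}.$$

The last term is finite because $T<\infty$, and it can be absorbed. Using also $m^\sharp=u^\sharp+(au)^\sharp$ and (2.2), we obtain

$$E,u=O_0(\mathcal M),\qquad a,\nabla u=O_1(\mathcal M),\qquad\nabla^2E,\ \nabla^2u,\ a^\sharp,\ m^\sharp=O_2(\mathcal M).\tag{5.2}$$

*Step 2. High frequencies.* From (5.2), (2.2) and interpolation,

$$\|\nabla^k(E,u)\|\lesssim\mathcal M\ell^{-k}\quad(k\le2),\qquad[(E,u)]_{1+\alpha}\lesssim\mathcal M\ell^{-1-\alpha},\qquad[(E,u)]_\sigma\lesssim(\mathcal M+\mathcal H)\ell^{-\sigma}.$$

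By (2.1), it follows that

$$[(au,\ u\cdot\nabla u,\ a\operatorname{div}u)]_{1+\alpha}+\Big[\Big((b(a)-\kappa)\nabla a,\ \frac a{1+a}\mathcal Lu\Big)\Big]_\alpha\lesssim\mathcal M(\mathcal M+\mathcal H)\ell^{-\sigma}.\tag{5.3}$$

Let $k_j$ be the kernel of $\Delta_j$. The commutator $R_j=u\cdot\nabla a_j-\Delta_j(u\cdot\nabla a)$ equals

$$\int k_j(x-x')\,(u(x)-u(x'))\cdot(\nabla a(x')-\nabla a(x))\,dx'-u_j\cdot\nabla a .$$

Hence $2^{j(1+\alpha)}\|R_j\|\lesssim\|\nabla u\|[\nabla a]_\alpha+[u]_{1+\alpha}\|\nabla a\|$, which obeys the bound in (5.3).

By (3.2) and (3.3), Proposition 3.2 applies with

$$f_j=-\mathbb Q\Delta_j(au),\qquad g_j=R_j-\Delta_j(a\operatorname{div}u),$$

$$h_j=-\Delta_j\Big(u\cdot\nabla u+(b(a)-\kappa)\nabla a+\frac a{1+a}\mathcal Lu\Big).$$

It gives $\mathcal H\lesssim\varepsilon+\mathcal M(\mathcal M+\mathcal H)$. For small $\delta_1$, therefore,

$$\sup_{t\le T}\ell^\sigma\|(E^\sharp,u^\sharp)\|_{W^{2,\infty}}\lesssim\mathcal H\lesssim\varepsilon+\mathcal M^2.\tag{5.4}$$

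*Step 3. Expansion of the stress.* Write $u=w^\flat+v$, where $v=V^\flat-au+m^\sharp$. By (5.2),

$$v=O_1(\mathcal M),\qquad v=V^\flat-a^\flat w^\flat+O_2(\mathcal M).$$

Hence

$$(1+a)\,u\otimes u=w^\flat\otimes w^\flat+w^\flat\otimes V^\flat+V^\flat\otimes w^\flat-a^\flat w^\flat\otimes w^\flat+O_2(\mathcal M^2).$$

Next, $\mathcal D(u)-\mathcal D(m)=-\mathcal D(au)=O_2(\mathcal M^2)$. Since $\ell^{-3}\le\ell^{-\sigma}$, we also have

$$P(1+a)-P(1)-\kappa a=\tfrac12P''(1)a^2+O(|a|^3)=O_2(\mathcal M^2).$$

Therefore $\Sigma=\Sigma_L+\Sigma_0+\Sigma_1+\Sigma_2$, where

$$
\begin{aligned}
\Sigma_L&=\mathcal D(m)-\kappa aI&&=O_1(\mathcal M),\\
\Sigma_0&=E^\flat\otimes E^\flat-w^\flat\otimes w^\flat-\tfrac12|E^\flat|^2I&&=O_0(\mathcal M^2),\\
\Sigma_1&=(\operatorname{div}E^\flat)\,w^\flat\otimes w^\flat-w^\flat\otimes V^\flat-V^\flat\otimes w^\flat&&=O_1(\mathcal M^2),
\end{aligned}
$$

and $\Sigma_2=O_2(\mathcal M^2)$.

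Introduce the operators of order one $\mathsf Q=S_J\mathbb Q\operatorname{div}$ and $\mathsf P=S_J\mathbb P\operatorname{div}$, and the unknowns

$$y=(E^\flat,w^\flat),\qquad Z=E^\flat+iw^\flat .$$

The operator $\mathsf P$ annihilates scalar multiples of $I$, and

$$E^\flat\otimes E^\flat-w^\flat\otimes w^\flat=\operatorname{Re}(Z\otimes Z).$$

Thus (3.2) becomes

$$y_t=Ay+\big(0,\mathsf Q(\Sigma_0+\Sigma_1+\Sigma_2)\big),\tag{5.5}$$

$$V^\flat_t-\mu\Delta V^\flat=\mathsf P\big(\operatorname{Re}(Z\otimes Z)+\Sigma_1+\Sigma_2\big).\tag{5.6}$$

No term $Z\otimes\bar Z$ appears in (5.6). This is the cancellation of the averaged stresses. We also have

$$Z_t=iZ+r,\qquad r=i\mathsf Q\Sigma=i\mathsf Q\Sigma_0+O_2(\mathcal M)=O_1(\mathcal M).\tag{5.7}$$

*Step 4. The plasma waves.* Write $\Sigma_0=q_2+q_0+q_{-2}$, where the three terms are bilinear in $(Z,Z)$, $(Z,\bar Z)$ and $(\bar Z,\bar Z)$ respectively. By (5.7),

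$$\partial_tq_n=in\,q_n+O_1(\mathcal M^2).$$

For even $n$ the matrix $in-A_0$ is invertible. Define

$$g=\sum_{n=0,\pm2}(in-A_0)^{-1}(0,\mathsf Qq_n).$$

Then $g=O_0(\mathcal M^2)$ and

$$g_t-A_0g=(0,\mathsf Q\Sigma_0)+\mathsf Q\,O_1(\mathcal M^2).$$

The entries of $A-A_0$ are multiples of $\Delta$, and $\Delta q_n=O_2(\mathcal M^2)$. So (5.5) gives

$$(y-g)_t=A(y-g)+\mathsf Q\,O_1(\mathcal M^2).$$

By Proposition 3.1(i),

$$\|y-e^{tA}y(0)\|_{X_0}\lesssim\mathcal M^2,\qquad\|y\|_{X_0}\lesssim\varepsilon+\mathcal M^2.\tag{5.8}$$

*Step 5. The solenoidal flow.* We must bring the stress in (5.6) from $X_0$ into $X_2$. First put

$$\Gamma_0=\tfrac12\operatorname{Im}(Z\otimes Z)=O_0(\mathcal M^2),\qquad U=V^\flat-\mathsf P\Gamma_0=O_1(\mathcal M).$$

By (5.7),

$$\partial_t\Gamma_0=\operatorname{Re}(Z\otimes Z)+\tfrac12\operatorname{Im}(r\otimes Z+Z\otimes r).$$

Use $r=i\mathsf Q\Sigma_0+O_2(\mathcal M)$ and $\Delta\Gamma_0=O_2(\mathcal M^2)$. Then (5.6) gives

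$$U_t-\mu\Delta U=\mathsf P\big(\Xi+O_2(\mathcal M^2)\big),\qquad\Xi=\Sigma_1-\tfrac12\big(\mathsf Q\Sigma_0\otimes E^\flat+E^\flat\otimes\mathsf Q\Sigma_0\big).\tag{5.9}$$

Since $\Xi=O_1(\mathcal M^2)$ and $U$ is band-limited, it follows that

$$U_t=O_2(\mathcal M).\tag{5.10}$$

Now substitute $V^\flat=U+\mathsf P\Gamma_0$ in $\Sigma_1$. Each entry of $\Xi$ becomes a finite linear combination of band-limited monomials of the forms

$$z_1U_i,\qquad z_1\,\mathsf T(z_2z_3),\qquad z_1z_2\,\mathsf Tz_3 .$$

Here each $z_k$ is a component of $Z$ or $\bar Z$, and $\mathsf T$ has order one. For such a monomial $p$, let $n(p)$ be the number of factors from $Z$ minus the number from $\bar Z$. The total number of these factors is odd, so $n(p)\neq0$.

Differentiate $p$ in time, using (5.7). The result is $in(p)\,p$, plus the term $z_1\partial_tU_i$ for the first form, plus terms in which one $z_k$ is replaced by a component $r'$ of $r$ or $\bar r$. These remainders have the forms

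$$z\,\partial_tU_i,\qquad r'U_i,\qquad r'\,\mathsf T(zz),\qquad z\,\mathsf T(zr'),\qquad r'z\,\mathsf Tz,\qquad zz\,\mathsf Tr' .$$

We have $z=O_0(\mathcal M)$ and $r',U=O_1(\mathcal M)$. By (5.10) and Lemma 2.2, each remainder is $O_2(\mathcal M^2)$.

Let $\Gamma_1$ be obtained from $\Xi$ by replacing each $p$ with $p/(in(p))$. Then

$$\Gamma_1=O_1(\mathcal M^2),\qquad\partial_t\Gamma_1=\Xi+O_2(\mathcal M^2),\qquad\Delta\Gamma_1=O_2(\mathcal M^2).$$

By (5.9),

$$(\partial_t-\mu\Delta)(U-\mathsf P\Gamma_1)=\mathsf PG,\qquad G=O_2(\mathcal M^2).$$

Let $\Theta$ solve $\Theta_t-\mu\Delta\Theta=S_{J+1}G$ with $\Theta(0)=-(\Gamma_0+\Gamma_1)(0)$. Proposition 3.1(ii) gives $\Theta=O_0(\mathcal M^2)$. Since $\mathsf PS_{J+1}=\mathsf P$, we arrive at

$$V^\flat=e^{\mu t\Delta}V_0^\flat+\mathsf P(\Gamma_0+\Gamma_1+\Theta),\qquad\Gamma_0+\Gamma_1+\Theta=O_0(\mathcal M^2).\tag{5.11}$$

Proposition 3.1(iii) and Lemma 2.2(iii) now give $\|V^\flat\|_{X_1}\lesssim\varepsilon+\mathcal M^2$. Together with (5.4) and (5.8), this proves the proposition. $\square$

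### 5.3. Existence of a global solution

The function $\mathcal M(T)$ is continuous. Indeed, every function in its definition is continuous in time with values in $L^\infty$. Also, enlarging $T$ by $h$ changes the $\mathcal K$ norms by $O(\sqrt h)$.

Since $\mathcal M(0)\lesssim\varepsilon$, Proposition 5.2 and a continuity argument give

$$\mathcal M+\mathcal H\lesssim\varepsilon$$

on every interval of existence, provided $\varepsilon_0$ is small. By (5.3), the field $V^\sharp=\mathbb P(u+au)^\sharp$ satisfies $\|V^\sharp\|\lesssim\varepsilon\ell^{-\sigma}$. Hence

$$\|(E,u)(t)\|_{\mathcal C^\sigma}+\|w(t)\|\le C\varepsilon\le\delta_0 .$$

Lemma 5.1 can therefore be applied repeatedly with the same time step $\tau$, and the solution is global. Estimate (1.4) follows from (5.2) and the bounds on $V^\flat$ and $V^\sharp$.

It remains to bound $V(t)$ in $BMO^{-1}$. The heat flow is bounded on this space, and Riesz transforms map $L^\infty$ into $BMO$. So (5.11) gives $\|V^\flat(t)\|_{BMO^{-1}}\lesssim\varepsilon$. The part $V^\sharp$ is the divergence of the tensor $\nabla\Delta^{-1}V^\sharp$, which is $O(\varepsilon)$ in $L^\infty$. This proves (1.3).

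### 5.4. Uniqueness

Let $(E_1,u_1)$ be the solution just constructed, and let $(E_2,u_2)$ be another one in the class of Theorem 1.1. Suppose that they agree on $[0,t_0]$. By (3.2), $w_1(t_0)=w_2(t_0)$. Both pairs $(u_i,S_0E_i)$ therefore solve the fixed point equations of Lemma 5.1 from time $t_0$, with the same data.

By interpolation, the second solution is continuous in $W^{2,\infty}$. So it is $O(\varepsilon_0)$ in this space on a short interval $[t_0,t_0+\tau']$.

We repeat the estimate that led to (5.1), placing the small coefficient $a_1/(1+a_1)$ in front of $\mathcal L(u_1-u_2)$. The difference of the convection terms is estimated in $L^\infty\subset\mathcal C^{\alpha-1}$. All other terms carry a factor $\tau'$. The distance between the two solutions thus satisfies

$$\mathrm d\le(C'\tau'+C\varepsilon_0)\,\mathrm d,$$

where only $C'$ depends on the second solution. Hence $\mathrm d=0$ for small $\tau'$. By continuity, the solutions agree for all time. This completes the proof of Theorem 1.1. $\square$

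**Proof of Corollary 1.2.** Take $E_0=\nabla\Delta^{-1}a_0$. The kernel is $O(|x|^{1-N})$, so it is locally integrable and belongs to $L^{p'}$ at infinity. Hence $\|E_0\|_{\mathcal C^{2+\alpha}}\lesssim\|a_0\|_{L^p\cap\mathcal C^{1+\alpha}}$. The field $V_0=\mathbb P(\rho_0u_0)$ is small in $L^N\subset BMO^{-1}$. For the last assertion, take $p=2$ and use Sobolev's embedding. $\square$

## 6. Optimality of the estimates

This section proves Theorem 1.3.

### 6.1. The rate of decay

Let $\mathbf e_1$ be the first basis vector. Take $u_0=0$ and $E_0=\delta\,\theta(x_1)\mathbf e_1$, where $\theta'\in\mathscr S(\mathbb R)$ has integral $1$ and spectrum in $[-\frac12,\frac12]$. By (5.4) and (5.8),

$$a(t,0)=\frac\delta{2\pi}\int_{\mathbb R}\big(e^{tA(\xi)}\big)_{11}\,\widehat{\theta'}(\xi)\,d\xi+O(\delta^2\ell^{-1}).$$

The eigenvalues of $A(\xi)$ are $-\nu\xi^2/2\pm i(1+\kappa\xi^2/2+O(\xi^4))$. Substitute $\xi=\zeta/\sqrt t$ and let $t\to\infty$ along $2\pi\mathbb N$. By dominated convergence, $\sqrt t$ times the first term tends to

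$$\frac\delta{2\pi}\int_{\mathbb R}e^{-\nu\zeta^2/2}\cos\frac{\kappa\zeta^2}2\,d\zeta=\delta\operatorname{Re}\big(2\pi(\nu-i\kappa)\big)^{-1/2}>0 .$$

For small $\delta$ this proves (i).

### 6.2. Norm inflation

Fix a curl free trigonometric polynomial $e$ with mean zero. Take $E_0(x)=e(\eta x)$ and $u_0=0$, where $\eta\to0$ through powers of $2$. In the variable $\eta x\in\mathbb T^N$ we have $a=\eta\operatorname{div}E$ and

$$E_t=-\mathbb Q((1+a)u),\qquad a_t+\eta\operatorname{div}((1+a)u)=0,$$

$$u_t+\eta\,u\cdot\nabla u+\eta\,b(a)\nabla a-\frac{\eta^2}{1+a}\mathcal Lu=E .$$

Here $\mathbb P$ projects on divergence free fields of mean zero and $\mathbb Q=I-\mathbb P$, in agreement with (1.2).

This is a symmetrizable hyperbolic–parabolic system for $(a,u)$, coupled to $E$ by terms of order zero. It has local smooth solutions. For an integer $k>N/2+4$, put

$$\mathcal E=\sum_{|\beta|\le k}\int\Big((1+a)|\partial^\beta u|^2+b(a)|\partial^\beta a|^2+|\partial^\beta E|^2\Big).$$

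As long as $\|a\|$ is small and $\|u\|\le\|e\|+1$, the standard energy estimate gives

$$\mathcal E'\le C_e\,\mathcal E+\eta\,C(\mathcal E).$$

Indeed, the transport, pressure and viscous commutators all carry a factor $\eta$, and $\|E_t\|_{H^k}\lesssim\|u\|_{H^k}+\|u\|\,\|a\|_{H^k}$. So $\mathcal E$ stays bounded up to time $1$, uniformly for small $\eta$. The equations then imply

$$a=O(\eta),\qquad(E,u)=(e\cos t,\ e\sin t)+O(\eta)\qquad\text{in }H^{k-2}.$$

This improves the two assumed bounds, so the solution exists on $[0,1]$.

Up to a multiple of $I$, we now have $\Sigma=\cos(2t)\,e\otimes e+O(\eta)$. In the original variables, (3.2) gives

$$V(\pi/4,x)=\eta\,\big(\tfrac12\mathbb P\operatorname{div}(e\otimes e)+O(\eta)\big)(\eta x).$$

By scaling,

$$\|E_0\|_{\dot B^0_{\infty,q}}=\|e\|_{\dot B^0_{\infty,q}},\qquad\|\nabla E_0\|_{\mathcal C^{1+\alpha}}=O(\eta),$$

and $\|V(\pi/4)\|_{\dot B^{-1}_{\infty,\infty}}\to\frac12\|\mathbb P\operatorname{div}(e\otimes e)\|_{\dot B^{-1}_{\infty,\infty}}$.

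As in [3, 21], we choose a lacunary sum. With $1/q<\beta<1/2$, let

$$e=n^{-\beta}\sum_{l=1}^n10^{-l}\,\nabla\big(\sin(10^lx_1)\cos(x_1+x_2)\big).$$

Then $\|e\|_{\dot B^0_{\infty,q}}\lesssim n^{1/q-\beta}$. At $\xi_*=(2,2,0,\dots,0)$, the Fourier coefficient of $e\otimes e$ is

$$n^{-2\beta}\big(\tfrac n8\,\mathbf e_1\otimes\mathbf e_1+O(1)\big).$$

The vector $\mathbf e_1$ is neither parallel nor orthogonal to $\xi_*$. Hence, for large $n$,

$$\|\mathbb P\operatorname{div}(e\otimes e)\|_{\dot B^{-1}_{\infty,\infty}}\gtrsim n^{1-2\beta}.$$

Since $BMO^{-1}\subset\dot B^{-1}_{\infty,\infty}$, we obtain (ii) by taking first $n$ large and then $\eta$ small.

### 6.3. The uncharged fluid

The obstruction here is the focusing of sound waves; compare [11]. We use the linearization argument of Rauch [15].

Suppose that the estimate in (iii) holds. Apply it to the data $\delta\nabla g$ and let $\delta\to0$. By the local $H^k$ theory, the estimate passes to the linearized system.

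Apply the linear estimate to $(\nabla g)(x/L)$ at time $Lt/\sqrt\kappa$, and let $L\to\infty$. The viscosity disappears in the limit, and we get

$$\|\cos(t|D|)\nabla g\|\lesssim\|\nabla g\|\qquad\text{for all }t\ge0,\ g\in\mathscr S .$$

Taking $g=|D|^{-1}\Delta_0f$, we find that the kernel $k_t$ of $\cos(t|D|)\Delta_0$ is bounded in $L^1$ uniformly in $t$.

For large $t$, however, $\|k_t\|_{L^2}\gtrsim1$ by Plancherel's theorem, while $\|k_t\|_{L^\infty}\lesssim t^{-(N-1)/2}$ by stationary phase. Hence $\|k_t\|_{L^1}\gtrsim t^{(N-1)/2}$. This contradiction proves (iii). $\square$

## References

[1] H. Bahouri, J.-Y. Chemin, R. Danchin, *Fourier Analysis and Nonlinear Partial Differential Equations*, Springer, 2011.

[2] Q. Bie, Q. Wang, Z. Yao, Optimal decay rate for the compressible Navier–Stokes–Poisson system in the critical $L^p$ framework, J. Differential Equations 263 (2017) 8391–8417.

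[3] J. Bourgain, N. Pavlović, Ill-posedness of the Navier–Stokes equations in a critical space in 3D, J. Funct. Anal. 255 (2008) 2233–2247.

[4] N. Chikami, R. Danchin, On the global existence and time decay estimates in critical spaces for the Navier–Stokes–Poisson system, Math. Nachr. 290 (2017) 1939–1970.

[5] R. Danchin, Global existence in critical spaces for compressible Navier–Stokes equations, Invent. Math. 141 (2000) 579–614.

[6] P. Germain, N. Masmoudi, B. Pausader, Nonneutral global solutions for the electron Euler–Poisson system in three dimensions, SIAM J. Math. Anal. 45 (2013) 267–278.

[7] E. Grenier, Oscillations in quasineutral plasmas, Comm. Partial Differential Equations 21 (1996) 363–394.

[8] Y. Guo, Smooth irrotational flows in the large to the Euler–Poisson system in $\mathbb R^{3+1}$, Comm. Math. Phys. 195 (1998) 249–265.

[9] C. Hao, H.-L. Li, Global existence for compressible Navier–Stokes–Poisson equations in three and higher dimensions, J. Differential Equations 246 (2009) 4791–4812.

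[10] B. Haspot, Existence of global strong solutions in critical spaces for barotropic viscous fluids, Arch. Ration. Mech. Anal. 202 (2011) 427–460.

[11] D. Hoff, K. Zumbrun, Multi-dimensional diffusion waves for the Navier–Stokes equations of compressible flow, Indiana Univ. Math. J. 44 (1995) 603–676.

[12] H. Koch, T. Lamm, Geometric flows with rough initial data, Asian J. Math. 16 (2012) 209–235.

[13] H. Koch, D. Tataru, Well-posedness for the Navier–Stokes equations, Adv. Math. 157 (2001) 22–35.

[14] H.-L. Li, A. Matsumura, G. Zhang, Optimal decay rate of the compressible Navier–Stokes–Poisson system in $\mathbb R^3$, Arch. Ration. Mech. Anal. 196 (2010) 681–713.

[15] J. Rauch, BV estimates fail for most quasilinear hyperbolic systems in dimensions greater than one, Comm. Math. Phys. 106 (1986) 481–484.

[16] F. Rousset, C. Sun, Stability of equilibria uniformly in the inviscid limit for the Navier–Stokes–Poisson system, arXiv:1911.08978.

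[17] J. Shatah, Normal forms and quadratic nonlinear Klein–Gordon equations, Comm. Pure Appl. Math. 38 (1985) 685–696.

[18] W. Shi, Optimal time-decay estimates for the compressible Navier–Stokes–Poisson equations without additional smallness assumptions, arXiv:1908.01209.

[19] C. Wang, Well-posedness for the heat flow of harmonic maps and the liquid crystal flow with rough initial data, Arch. Ration. Mech. Anal. 200 (2011) 1–19.

[20] Y. Wang, Decay of the Navier–Stokes–Poisson equations, J. Differential Equations 253 (2012) 273–297.

[21] T. Yoneda, Ill-posedness of the 3D Navier–Stokes equations in a generalized Besov space near $BMO^{-1}$, J. Funct. Anal. 258 (2010) 3376–3387.
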